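\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\ev{\operatorname{ev}}

\begin{document}

\title[The toral rank conjecture in step three]{The toral rank conjecture for three-step nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Halperin's toral rank conjecture for all $3$-step nilpotent Lie algebras, and hence for all $3$-step nilmanifolds. We also prove it for nilpotent Lie algebras of any step whose second centre is sufficiently large.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

All Lie algebras in this paper are real and of finite dimension. For a Lie algebra $L$ with centre $Z$, let $h(L)=\dim H^*(L)$ be the total dimension of its cohomology with trivial coefficients, and put
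\[
r=\dim Z, \qquad n=\dim L/Z.
\]
Halperin's \emph{toral rank conjecture} \cite{Hal} predicts that the Betti numbers of a compact manifold with an almost free action of a $k$-torus add up to at least $2^k$. Its Lie-algebraic form, which covers nilmanifolds, states that
\[
h(L) \ge 2^r \qquad \text{for every nilpotent Lie algebra } L.
\]
Deninger and Singhof \cite{DS} proved this for $2$-step nilpotent algebras in 1988, and Tirao \cite{T} later sharpened their bound. The inequality is also known when the centre has small dimension or small codimension \cite{CJ0}, and for split metabelian algebras \cite{PT}. It holds whenever the action of $\Lambda Z$ on $H^*(L)$ by interior products is faithful. This action, the central representation, is studied in \cite{CJ1,CJ2,CJN}, but it can fail to be faithful already in step $2$ \cite{CJ2}. The analogue of Halperin's conjecture for free actions of $(\mathbb{Z}/2)^k$ was recently obtained by VandeBogert \cite{VdB}. In characteristic zero, by contrast, its extensions to differential graded modules and to non-principal torus bundles are both false \cite{IW,Am}.

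To our knowledge, the case of $3$-step nilpotent algebras has remained open, even for graded ones (see \cite{ACC}). The argument of \cite{DS} rests on the fact that, for a graded algebra $L=\bigoplus_j L_j$, the number $h(L)$ is at least the modulus of $\prod_j (1-x^j)^{\dim L_j}$ at any point $x$ of the unit circle. In step $2$ the centre can be placed in degree $2$, and one takes $x^2=-1$. In step $3$ there are two obstacles. The bracket need not be homogeneous with respect to the degrees $1,2,3$. Even when it is, the centre may have large components in both degrees $2$ and $3$, and no $x$ satisfies $x^2=x^3=-1$. Indeed, Ames, Cagliero and Cruz \cite{ACC} found graded $3$-step algebras for which no grading with degrees $1,2,3$ yields the bound $2^r$.

We avoid both obstacles by applying the estimate of Deninger and Singhof to a larger algebra. We embed $L$ in a graded nilpotent Lie algebra, as a subalgebra which is not graded, so that the whole of $Z$ lies in a single degree. Returning to $L$ costs at most a factor of $2$ for each added dimension. We construct two such embeddings. Neither of the resulting bounds is sufficient on its own, but for every $L$ at least one of them is.

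Our main result is as follows.

\begin{theorem} \label{t:three}
Every nilpotent Lie algebra $L$ of step at most $3$ satisfies
\[
h(L) \ge 2^{\,r+n/20}.
\]
In particular $h(L)\ge 2^r$, with equality only when $L$ is abelian.
\end{theorem}

If $M$ is a compact nilmanifold with Lie algebra $L$, then $H^*(M;\mathbb{R})\cong H^*(L)$ by Nomizu's theorem \cite{N}, and a torus acting almost freely on $M$ has dimension at most $r$ \cite[Theorem~7.28]{FOT}. So Theorem~\ref{t:three} has the following consequence.

\begin{corollary}
If a $k$-torus acts almost freely on a compact nilmanifold $M$ of step at most $3$, then $\dim H^*(M;\mathbb{Q}) \ge 2^k$. Equality holds only when $M$ is a $k$-torus.
\end{corollary}

The method also gives a bound in every step. Recall that the \emph{second centre} of $L$ is the preimage in $L$ of the centre of $L/Z$.

\begin{theorem} \label{t:any}
Let $L$ be a nilpotent Lie algebra of step at most $s$, where $s\ge 2$, and let $q$ be the codimension of its second centre. Then
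\[
h(L) \ge 2^{\,r+n/8-s^2q/2}.
\]
In particular, $L$ satisfies the toral rank conjecture if $n \ge 4s^2q$.
\end{theorem}

Neither theorem assumes that $L$ is graded or split, and both proofs work over any field of characteristic different from $2$ and $3$. For general algebras of step $4$ and higher we do not settle the conjecture.

\section{Preliminaries}
\label{s:pre}

\subsection{Reduction to two estimates}
\label{ss:red}

Let $L$ be nilpotent of step at most $3$. Choose a linear complement $Y$ of $Z\cap[L,L]$ in $[L,L]$, and a linear complement $V$ of $Y\oplus Z$ in $L$. Thus
\begin{equation} \label{eq:dec}
L=V\oplus Y\oplus Z.
\end{equation}
Put $a=\dim V$ and $b=\dim Y$, so that $n=a+b$.

Theorem~\ref{t:three} will be deduced from the next statement.

\begin{proposition} \label{p:two}
Let $\rho=h(L)/2^r$ and $\mu=1+\frac{1}{\sqrt2}$. Then
\begin{enumerate}[{\rm (A)}]
  \item \label{it:A}
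  $\rho^2 \ge (3/4)^a \, 3^b$,

  \item \label{it:B}
  $\rho^2 \ge \mu^a \, (2\mu)^{-b}$.
\end{enumerate}
\end{proposition}

Estimate \eqref{it:A} gives $\rho\ge1$ when $a\le 3b$, because $3\,(3/4)^3=81/64>1$. Estimate \eqref{it:B} gives $\rho\ge1$ when $a\ge 3b$, because $\mu^3/(2\mu)=\mu^2/2>1$. This already proves the toral rank conjecture for $L$. The stronger bound comes from a weighted geometric mean of the two estimates.

\begin{proof}[Proof of Theorem~\ref{t:three} assuming Proposition~\ref{p:two}]
Multiplying the ninth power of \eqref{it:A} by the seventh power of \eqref{it:B} gives
\[
\rho^{32} \ge \Big(\frac{3^9\mu^7}{4^9}\Big)^{a} \Big(\frac{3^9}{2^7\mu^7}\Big)^{b}.
\]
The number $\mu^7=(338+239\sqrt2)/16$ lies between $42$ and $43$. Hence
\[
\frac{3^9\mu^7}{4^9} > \frac{826686}{262144} > 3.1, \qquad \frac{3^9}{2^7\mu^7} > \frac{19683}{5504} > 3.1.
\]
As $3.1^5>2^8$, we get $\rho^{32}\ge 2^{8(a+b)/5}$, that is, $\rho\ge 2^{n/20}$.
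\end{proof}

Proposition~\ref{p:two} is proved in Section~\ref{s:proof}, using the comparison principle which we set up next.

\subsection{Subquotients and gradings}
\label{ss:sub}

A \emph{subquotient} of a Lie algebra $G$ is a Lie algebra isomorphic to a quotient of a subalgebra of $G$. Our first lemma follows from two classical exact sequences, namely Dixmier's sequence \cite{Dix} and the Gysin sequence.

\begin{lemma} \label{l:sub}
If $L$ is a subquotient of a nilpotent Lie algebra $G$, then
\[
h(G) \le 2^{\dim G-\dim L}\, h(L).
\]
\end{lemma}

\begin{proof}
It is enough to treat subalgebras and quotients separately. In each case we use induction on $\dim G-\dim L$.

Let $L$ be a proper subalgebra of $G$. Since $G$ is nilpotent, $L+[G,G]\ne G$, and so $L$ lies in an ideal $I$ of codimension one. Let $u^*\in G^*$ have kernel $I$, so that $du^*=0$. Restriction of forms is a surjective map of complexes $\Lambda G^*\to\Lambda I^*$. Its kernel $u^*\wedge\Lambda G^*$ is isomorphic to the complex $\Lambda I^*$, up to a shift of degree and the sign of the differential. The long exact sequence gives $h(G)\le 2h(I)$, and the inductive hypothesis applies to $L\subset I$.

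Now let $L=G/J$ with $J\ne0$. Since $G$ is nilpotent, $J$ contains a non-zero central element $z$. The interior product $i_z$ anticommutes with $d$, and both its kernel and its image are equal to the subcomplex $\Lambda(G/\mathbb{R}z)^*$ of $\Lambda G^*$. The long exact sequence gives $h(G)\le 2h(G/\mathbb{R}z)$, and the inductive hypothesis applies to the quotient $L$ of $G/\mathbb{R}z$.
\end{proof}

By a \emph{graded} Lie algebra we mean one with a decomposition $G=\bigoplus_w G_w$, indexed by positive real numbers, such that $[G_w,G_{w'}]\subset G_{w+w'}$. Such an algebra is nilpotent. We need the estimate of \cite{DS} in the following form, and include its short proof.

\begin{lemma}[\textbf{Deninger--Singhof}] \label{l:DS}
For a graded Lie algebra $G$ and any $\theta\in\mathbb{R}$,
\[
h(G) \ge \prod_w |2\sin (w\theta)|^{\dim G_w}.
\]
\end{lemma}

\begin{proof}
The grading splits $\Lambda G^*$ into a direct sum of subcomplexes $C_m$, where $C_m$ consists of the forms of total weight $m$. Let $\chi_m$ be the Euler characteristic of $C_m$. Then $\dim H^*(C_m)\ge|\chi_m|$, and therefore
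\[
h(G) \ge \sum_m |\chi_m| \ge \Big|\sum_m \chi_m e^{2im\theta}\Big| = \Big|\prod_w \big(1-e^{2iw\theta}\big)^{\dim G_w}\Big|.
\]
It remains to note that $|1-e^{2iw\theta}|=|2\sin(w\theta)|$.
\end{proof}

Lemmas~\ref{l:sub} and~\ref{l:DS} together give the comparison principle. Note that $L$ is not required to inherit a grading from $G$.

\begin{lemma} \label{l:compare}
If $L$ is a subquotient of a graded Lie algebra $G$, then for any $\theta\in\mathbb{R}$,
\[
h(L) \ge 2^{\dim L} \prod_w |\sin (w\theta)|^{\dim G_w}.
\]
\end{lemma}

\section{Proof of Proposition~\ref{p:two}}
\label{s:proof}

We keep the decomposition \eqref{eq:dec}. Since $L$ has step at most $3$, we have
\[
[V,V]\subset Y\oplus Z, \qquad [V,Y]\subset Z, \qquad [Y,Y]=0.
\]
So there are skew-symmetric bilinear maps $\beta:V\times V\to Y$ and $\sigma:V\times V\to Z$, and a bilinear map $\tau:V\times Y\to Z$, such that
\begin{equation} \label{eq:bracket}
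[v,w]=\beta(v,w)+\sigma(v,w), \qquad [v,y]=\tau(v,y).
\end{equation}
Here and in the rest of this section $u,v,w\in V$, $y\in Y$ and $z\in Z$. The Jacobi identity in $L$ gives
\begin{equation} \label{eq:jacobi}
\tau(u,\beta(v,w))+\tau(v,\beta(w,u))+\tau(w,\beta(u,v))=0.
\end{equation}

We write $V_j$ for a copy of $V$ placed in degree $j$, and $v_j$ for the element of $V_j$ corresponding to $v$. The same convention applies to $Y$ and $Z$. In both algebras defined below, the bracket is extended by skew-symmetry, and all remaining brackets between the summands are zero.

\smallskip

\underline{Proof of \eqref{it:A}.} On the graded space
\[
G'=V_1\oplus(V_2\oplus Y_2)\oplus Z_3
\]
define a bracket by
\[
[v_1,w_1]=\beta(v,w)_2, \qquad [v_1,w_2]=\tfrac12\,\sigma(v,w)_3, \qquad [v_1,y_2]=\tau(v,y)_3.
\]
This bracket respects degrees, so the Jacobi identity has to be checked only for homogeneous triples of total degree at most $3$. These are the triples $(u_1,v_1,w_1)$, for which it is precisely \eqref{eq:jacobi}. Hence $G'$ is a graded Lie algebra.

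Define an injective linear map $\phi:L\to G'$ by
\[
\phi(v)=v_1+v_2, \qquad \phi(y)=y_2, \qquad \phi(z)=z_3.
\]
As $\sigma$ is skew-symmetric, $[v_2,w_1]=-[w_1,v_2]=\frac12\sigma(v,w)_3$. Therefore
\begin{align*}
[\phi(v),\phi(w)] &= \beta(v,w)_2+\sigma(v,w)_3=\phi([v,w]),\\
[\phi(v),\phi(y)] &= \tau(v,y)_3=\phi([v,y]).
\end{align*}
Moreover, $[\phi(Y),\phi(Y)]=0$ and $\phi(Z)$ is central. So $\phi$ embeds $L$ in $G'$ as a subalgebra.

The components of $G'$ of degrees $1,2,3$ have dimensions $a,\ a+b,\ r$. Lemma~\ref{l:compare} with $\theta=\pi/6$ gives
\[
h(L) \ge 2^{a+b+r}\Big(\frac12\Big)^{a}\Big(\frac{\sqrt3}{2}\Big)^{a+b} = 2^r\Big(\frac{\sqrt3}{2}\Big)^{a}\big(\sqrt3\big)^{b},
\]
which is \eqref{it:A}.

\smallskip

\underline{Proof of \eqref{it:B}.} This time we place $Z$ in degree $4$. On the graded space
\[
G''=V_1\oplus(V_2\oplus Y_2)\oplus Y_3\oplus Z_4
\]
define a bracket by
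\begin{gather*}
[v_1,w_1]=\beta(v,w)_2, \qquad [v_1,w_2]=\beta(v,w)_3, \qquad [v_2,w_2]=\sigma(v,w)_4,\\
[v_1,y_3]=[v_2,y_2]=\tfrac13\,\tau(v,y)_4.
\end{gather*}
Note that $[v_2,w_1]=\beta(v,w)_3$, because $\beta$ is skew-symmetric, and that
\begin{equation} \label{eq:zero}
[V_1,Y_2]=[Y_2,Y_2]=0.
\end{equation}
The bracket respects degrees, so we only need to check the Jacobi identity for the triples $(u_1,v_1,w_1)$, $(u_1,v_1,y_2)$ and $(u_1,v_1,w_2)$. For the first two, every term vanishes by \eqref{eq:zero}. For the third,
\begin{multline*}
[u_1,[v_1,w_2]]+[v_1,[w_2,u_1]]+[w_2,[u_1,v_1]]\\
=[u_1,\beta(v,w)_3]+[v_1,\beta(w,u)_3]+[w_2,\beta(u,v)_2]\\
=\tfrac13\big(\tau(u,\beta(v,w))+\tau(v,\beta(w,u))+\tau(w,\beta(u,v))\big)_4,
\end{multline*}
which is zero by \eqref{eq:jacobi}. Hence $G''$ is a graded Lie algebra.

Define an injective linear map $\psi:L\to G''$ by
\[
\psi(v)=v_1+v_2, \qquad \psi(y)=y_2+2y_3, \qquad \psi(z)=z_4.
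\]
Then
\begin{align*}
[\psi(v),\psi(w)] &= \beta(v,w)_2+2\beta(v,w)_3+\sigma(v,w)_4=\psi([v,w]),\\
[\psi(v),\psi(y)] &= 2[v_1,y_3]+[v_2,y_2]=\tau(v,y)_4=\psi([v,y]).
\end{align*}
Again $[\psi(Y),\psi(Y)]=0$ and $\psi(Z)$ is central, so $\psi$ embeds $L$ in $G''$ as a subalgebra.

The components of $G''$ of degrees $1,2,3,4$ have dimensions $a,\ a+b,\ b,\ r$. For $\theta=3\pi/8$, the numbers $|\sin(j\theta)|$ with $j=1,2,3,4$ are
\[
\cos\frac{\pi}{8}, \qquad \frac{1}{\sqrt2}, \qquad \sin\frac{\pi}{8}, \qquad 1.
\]
So by Lemma~\ref{l:compare},
\[
h(L) \ge 2^r\Big(\sqrt2\cos\frac{\pi}{8}\Big)^{a}\Big(\sqrt2\sin\frac{\pi}{8}\Big)^{b}.
\]
Since $2\cos^2\frac\pi8=1+\frac1{\sqrt2}=\mu$ and $2\sin^2\frac\pi8=1-\frac1{\sqrt2}=(2\mu)^{-1}$, this is \eqref{it:B}. Proposition~\ref{p:two} is proved, and with it Theorem~\ref{t:three}. \qed

\smallskip

Both constructions are adaptations of the familiar device of tensoring a Lie algebra with a truncated polynomial ring (used, for instance, in the proof of Ado's theorem in \cite{Z}). If $v_j$ is read as $vt^j$, then $\phi$ and $\psi$ multiply $V$ by $t+t^2$ and $Y$ by $(t+t^2)^2$. The denominators $2$ and $3$ are the coefficients of $t^3$ in $(t+t^2)^2$ and of $t^4$ in $(t+t^2)^3$.

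\section{Proof of Theorem~\ref{t:any}}
\label{s:any}

Let $W=L/Z$. Choosing a linear section, we identify $L$ with $W\oplus Z$, with the bracket
\[
[x,y]=[x,y]_W+\Omega(x,y), \qquad x,y\in W,
\]
where $\Omega$ is a $Z$-valued $2$-cocycle on $W$. Let $W^1=W$ and $W^{j+1}=[W,W^j]_W$ be the terms of the lower central series, and let $P$ be the centre of $W$. Thus $\dim W/P=q$. As $L$ has step at most $s$, we have $W^s=0$ and
\begin{equation} \label{eq:high}
\Omega(W^i,W^j)=0 \quad \text{for } i+j>s.
\end{equation}
The cocycle identity, applied to triples with one member in $P$, shows that
\begin{equation} \label{eq:P}
\Omega(P,W^2)=0.
\end{equation}
Let $V$ be a linear complement of $W^2$ in $W$, and put $a=\dim V$ and $b=\dim W^2$, so that $n=a+b$.

We will cover $W$ by a graded algebra, split $\Omega$ into homogeneous parts, and give each part its own copy of that algebra.

\smallskip

\underline{Step 1.} Consider the Rees-type subalgebra
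\[
R=\bigoplus_{j=1}^{s-1}R_j\subset W\otimes\mathbb{R}[t], \qquad R_1=Vt, \quad R_j=W^jt^j \ \text{ for } j\ge2.
\]
Evaluation at $t=1$ is a surjective homomorphism $\ev:R\to W$. For $2\le k\le s$, define a $Z$-valued $2$-form $\Omega_k$ on $R$ by
\[
\Omega_k(xt^i,yt^j)=
\begin{cases}
\Omega(x,y) & \text{if } i+j=k,\\
0 & \text{otherwise.}
\end{cases}
\]
Each $\Omega_k$ is a cocycle. Indeed, on a homogeneous triple of total degree $k$ its cocycle identity is that of $\Omega$, and on any other homogeneous triple all the terms vanish. By \eqref{eq:high},
\begin{equation} \label{eq:sum}
\ev^*\Omega=\Omega_2+\dots+\Omega_s.
\end{equation}

\smallskip

\underline{Step 2.} For $2\le k\le s$, put
\[
J_k=\bigoplus_{j\le k-2}\big(R_j\cap Pt^j\big)\ \oplus\ \bigoplus_{j\ge k}R_j.
\]
The first sum is central in $R$ and the second is an ideal, so $J_k$ is a graded ideal. We have $\Omega_k(J_k,R)=0$. For the second sum this is clear from the degrees. An element of degree $j\le k-2$ is paired by $\Omega_k$ only with $R_{k-j}\subset W^2t^{k-j}$, so for the first sum it follows from \eqref{eq:P}. Therefore $\Omega_k$ descends to a cocycle on $R/J_k$.

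Let
\[
G=\Big(\bigoplus_{k=2}^{s}R/J_k\Big)\oplus Z
\]
be the central extension of the direct sum of the Lie algebras $R/J_k$ defined by the direct sum of the cocycles $\Omega_k$. Give the image of $R_j$ in $R/J_k$ the weight $j/k$, and give $Z$ the weight $1$. This makes $G$ a graded Lie algebra.

The ideals $J_k$ are graded, and $J_{j+1}\cap R_j=0$ for $1\le j\le s-1$. So their intersection is zero, and the diagonal map $R\to\bigoplus_k R/J_k$ is injective. The preimage of the diagonal in $G$ is a subalgebra which, by \eqref{eq:sum}, is the central extension $R\oplus Z$ defined by $\ev^*\Omega$. The homomorphism $\ev\oplus\operatorname{id}_Z$ maps it onto $L$. Hence $L$ is a subquotient of $G$.

\smallskip

\underline{Step 3.} We apply Lemma~\ref{l:compare} to $G$ with $\theta=\pi/2$, and estimate the contribution of each summand to the product of sines. The summand $Z$ contributes $1$, and $R/J_2\cong V$ contributes $2^{-a/2}$.

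Let $k\ge3$. The components of $R/J_k$ of degree $j\le k-2$ have dimension at most $q$, the component of degree $k-1$ has dimension at most $b$, and there are no others. So $R/J_k$ contributes at least
\[
\Big(\cos\frac{\pi}{2k}\Big)^{b}\ \prod_{j=1}^{k-2}\Big(\sin\frac{\pi j}{2k}\Big)^{q} \ \ge\ \Big(\cos\frac{\pi}{2k}\Big)^{b}\,2^{-(k-1)q},
\]
where we used the identity $\prod_{j=1}^{k-1}\sin\frac{\pi j}{2k}=\sqrt{k}\,2^{1-k}$. Since $\sum_{k=3}^s(k-1)\le s^2/2$ and $\dim L=r+a+b$, we obtain
\begin{equation} \label{eq:final}
h(L)\ \ge\ 2^r\cdot 2^{a/2}\cdot\Big(2\prod_{k=3}^{s}\cos\frac{\pi}{2k}\Big)^{b}\cdot 2^{-s^2q/2}.
\end{equation}
Finally, $\cos x\ge 1-x^2/2$ and $\sum_{k\ge4}k^{-2}<\sum_{k\ge4}(k^2-\frac14)^{-1}=\frac27$, so that
\[
2\prod_{k=3}^{s}\cos\frac{\pi}{2k}\ \ge\ \sqrt3\,\Big(1-\frac{\pi^2}{8}\sum_{k\ge4}\frac1{k^2}\Big)\ >\ \sqrt3\,\Big(1-\frac{\pi^2}{28}\Big)\ >\ 1.1\ >\ 2^{1/8}.
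\]
Substituting this into \eqref{eq:final} gives $h(L)\ge 2^{\,r+(a+b)/8-s^2q/2}$, as claimed. \qed

\end{document}
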